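# Reaching the $p_z$-wave superfluid ground state from a spin-polarized $s$-wave superfluid Fermi gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the conversion of an $s$-wave superfluid Fermi gas into a $p_z$-wave one by a spin-orbit coupling, within the time-dependent Bogoliubov-de Gennes theory at $T=0$. Yamaguchi, Inotani, and Ohashi found numerically that a sudden change of the interaction gives an order parameter below the equilibrium value, which dies out at weak coupling. We show that, with a Zeeman field added to their model, the equilibrium order parameter and the anisotropic equilibrium momentum distribution can both be reached and kept at all later times. At weak coupling, a sudden switch from an explicit polarized state is enough. In the crossover and strong-coupling regimes, we use a single spin-orbit pulse of duration $\pi/(2\varepsilon_{\rm F})$. We prove error bounds for the full nonlinear dynamics that vanish as the range of the $p$-wave interaction goes to zero. They apply outside one window of couplings, whose width relative to the crossover also vanishes in this limit.

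## I. Introduction

Yamaguchi, Inotani, and Ohashi [1,2] proposed a way around the short lifetime of a Fermi gas near a $p$-wave Feshbach resonance [3]. A spin-orbit coupling first induces a triplet pair amplitude in an $s$-wave superfluid. The $s$-wave interaction is then replaced by a $p$-wave one, and a $p_z$-wave order parameter $\Delta(t)$ appears at once.

Their time-dependent Bogoliubov-de Gennes (TDBdG) calculations [2] showed two limitations. The time average of $|\Delta(t)|$ was always below the equilibrium value $\Delta_{\rm eq}$, and it vanished deep in the weak-coupling regime. They traced this to the initial momentum distribution, and left open how to prepare the anisotropic distribution of the $p_z$-wave state in an $s$-wave superfluid. Related studies treat quenches and sweeps within the $p$-wave channel [4–6], which also end in non-equilibrium states.

In this paper, we give two protocols that prepare the equilibrium state itself, with errors that are bounded uniformly in time. The small parameter is $1/P$, where $P=p_0/k_{\rm F}$ and $p_0$ is the cutoff momentum of the $p$-wave interaction. Reference [2] estimates $P\sim10^2$ for $^{40}$K and $^6$Li. Both protocols start from a condensate of $s$-wave dimers, together with a Fermi sea of excess atoms when one is needed.

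Several ingredients are known.

- A spin-orbit coupling and a Zeeman field turn $s$-wave pairing into effective $p$-wave pairing [7], also on the molecular side of the resonance [8].
- A spin-orbit coupling connects singlet dimers with triplet pairs [9], and mixes $s$- and $p$-wave channels [10].
- A resonant $p$-wave superfluid can be pictured as a Fermi sea plus a molecular condensate [11].
- Our proofs use Anderson pseudospins and the energy-Casimir method [12]. Conservation laws were used to control TDBdG solutions in Ref. [13].

What is new here is the matching of the initial state and the pulse to the interacting $p_z$-wave ground state, and the all-time bounds (12) and (20).

Section II sets up the model. Section III presents the protocols and derives the bounds, with the longer estimates placed in Appendices A–D. We set $\hbar=2m=k_{\rm F}=1$, so that $\varepsilon_{\rm F}=1$, and work per unit volume. The target state has $N=1/(6\pi^2)$ atoms, all with spin $\uparrow$.

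## II. Formulation

We use the pairing model of Ref. [2] with unequal chemical potentials,

$$
H=\sum_{\mathbf p}\Big[a\,c^\dagger_{\mathbf p\uparrow}c_{\mathbf p\uparrow}+b\,c^\dagger_{\mathbf p\downarrow}c_{\mathbf p\downarrow}+\lambda p_z\big(c^\dagger_{\mathbf p\uparrow}c_{\mathbf p\downarrow}+{\rm h.c.}\big)\Big]-g_sB_s^\dagger B_s-\frac{g_p}{2}B_p^\dagger B_p .\tag{1}
$$

Here $a=p^2-\mu_\uparrow$, $b=p^2-\mu_\downarrow$, and

$$
B_s=\sum_{\mathbf p} c_{\mathbf p\uparrow}c_{-\mathbf p\downarrow},\qquad B_p=\sum_{\mathbf p} F\,c_{\mathbf p\uparrow}c_{-\mathbf p\uparrow},\qquad F=\frac{Pp_z}{p^2+P^2}.
$$

The Zeeman splitting $\mu_\uparrow-\mu_\downarrow$ is the only new term. We write $s=a+b$ and suppress momentum labels.

Sums mean $\int d^3p/(2\pi)^3$ over $p<p_c$, with any finite cutoff $p_c\ge2P$. The labels "in" and "out" denote $p<2$ and $p>2$, and $\|\cdot\|$ is the $L^2$ norm. We assume that $P$ exceeds a fixed large number. The constants in $\lesssim$, $\asymp$, $O(\cdot)$, and $C$ do not depend on $P$, $p_c$, $g_p$, or $t$.

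A uniform state is described by

$$
n=\langle c^\dagger_{\mathbf p\uparrow}c_{\mathbf p\uparrow}\rangle,\qquad n'=\langle c^\dagger_{\mathbf p\downarrow}c_{\mathbf p\downarrow}\rangle,\qquad \gamma=\langle c^\dagger_{\mathbf p\downarrow}c_{\mathbf p\uparrow}\rangle,
$$

$$
x=\langle c_{\mathbf p\uparrow}c_{-\mathbf p\uparrow}\rangle,\qquad y=\langle c_{\mathbf p\uparrow}c_{-\mathbf p\downarrow}\rangle,\qquad z=\langle c_{\mathbf p\downarrow}c_{-\mathbf p\downarrow}\rangle .
$$

The order parameters are $\Delta=g_p\sum Fx$ and $\Delta_s=g_s\sum y$. In our states, $n,n',y$ are even in $\mathbf p$ and $\gamma,x,z$ are odd. This persists in time, because $H$ is invariant under $c_{\mathbf p\uparrow}\to ic_{-\mathbf p\uparrow}$, $c_{\mathbf p\downarrow}\to-ic_{-\mathbf p\downarrow}$.

We need two components of the TDBdG equation,

$$
\begin{aligned}
i\dot x&=2ax-2\lambda p_zy-\Delta F(1-2n)-2\Delta_s\gamma,\\
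i\dot y&=sy+\lambda p_z(z-x)-\Delta_s(1-n-n')-\Delta F\gamma^* .
\end{aligned}\tag{2}
$$

The evolution is unitary at each momentum, so solutions exist for all times and the generalized density matrix stays a projector. The projector property reads

$$
\begin{aligned}
&n=n^2+|x|^2+w,\qquad w\equiv|\gamma|^2+|y|^2,\\
&n'=n'^2+|z|^2+w,\qquad \gamma=\gamma(n+n')-xy^*+yz^* .
\end{aligned}\tag{3}
$$

At fixed parameters, the total atom number and the energy $K+K_{\rm so}$ are conserved, where

$$
K=\sum(an+bn')-\frac{|\Delta_s|^2}{g_s}-\frac{|\Delta|^2}{2g_p},\qquad K_{\rm so}=2\lambda\sum p_z\,{\rm Re}\,\gamma .\tag{4}
$$

When $\lambda=0$, the populations $N_\uparrow$ and $N_\downarrow$ are conserved separately. When also $g_s=0$, the pseudospin $\mathbf m=(2\,{\rm Re}\,x,\,2\,{\rm Im}\,x,\,1-2n)$ precesses. Its length $r=\sqrt{1-4w}$ is then conserved at each momentum.

The target is the $p_z$-wave BCS-Leggett state. With $\xi=p^2-\mu$, $G=F\Delta_{\rm eq}$, and $E=\sqrt{\xi^2+G^2}$, it is determined by

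$$
\frac1{g_p}=\sum\frac{F^2}{2E},\qquad N=\sum\tilde n,\qquad \tilde n=\frac12\Big(1-\frac\xi E\Big).\tag{5}
$$

We consider $\mu\ge-P^2$, so that the pairs are not smaller than the interaction range. We label the coupling by

$$
\delta=\Delta_{\rm eq}/P,
$$

which is essentially the largest gap on the sphere $p=k_{\rm F}$.

Since $\tilde n>1/2$ where $\xi<0$, we have $\mu<2$, and hence $\xi\ge p^2/2$ in the outer region. Let $n^0$ be the indicator function of $\xi<0$, and define

$$
fN=N-\sum n^0,\qquad \phi=\begin{cases}F/(2\xi)&({\rm out})\\0&({\rm in})\end{cases},\qquad Z=\sum\phi^2\asymp\frac1P .\tag{6}
$$

The number equation, restricted to the shell $P<p<2P$, gives $P\delta^2\lesssim1$. In the outer region, $\tilde n=\Delta_{\rm eq}^2\phi^2[1+O(\delta^2)]$. In the inner region, the density of states is bounded and $|\tilde n-n^0|\le\min(1,\delta^2/\xi^2)$. Therefore

$$
\sum\big|\tilde n-n^0-\Delta_{\rm eq}^2\phi^2\big|\lesssim\delta,\qquad fN=Z\Delta_{\rm eq}^2+O(\delta).\tag{7}
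$$

When $P\delta$ is large, $f\asymp P\delta^2$ is the fraction of atoms bound in $p$-wave molecules.

## III. Time evolution of the $p_z$-wave superfluid order parameter

We first explain why a Zeeman field is needed. The unpolarized initial state of Ref. [2] has

$$
|x|=\frac{\Delta_s}{4}\Big|\frac1{E^+}-\frac1{E^-}\Big|,\qquad y=\frac{\Delta_s}4\Big(\frac1{E^+}+\frac1{E^-}\Big),
$$

where $E^\pm$ are its excitation energies. Thus $|x|^2\le w$. Equation (3) and the conservation of $w$ then give

$$
w(t)\ge\tfrac12\,n(0)\,[1-n(0)]\qquad(t\ge0).\tag{8}
$$

The ground state has $w=0$ and $|x|^2=\tilde n(1-\tilde n)$. Even a perfectly matched momentum distribution would therefore leave at least half of this pair weight locked in correlations with the $\downarrow$ atoms. The protocols below make $w$ small as well as matching $n$.

### A. Weak-coupling regime: sudden switch

Let $\delta\le P^{-3/2}$ and $\rho=\sqrt{P\delta}$. By Eq. (7), $\mu$ is close to 1. For $t<0$, we take $g_p=0$ and

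$$
\Delta_s=\sqrt{P\rho},\qquad\lambda=\rho\Delta_s,\qquad\mu_\uparrow+\mu_\downarrow=-2P^2,\qquad\mu_\uparrow=\mu+\Gamma,\tag{9}
$$

where $\Gamma>0$ solves

$$
\Gamma\,(\Gamma+2\mu+2P^2)=\Delta_s^2.\tag{10}
$$

The $s$-wave gap equation then fixes $g_s$. Appendix B shows that this state is the unique uniform mean-field ground state at these chemical potentials, up to a phase. At $t=0$, as in Ref. [2], we turn off $g_s$ and $\lambda$ and turn on $g_p$.

The choice (9) describes dilute dimers of size $1/p_0$ in a Fermi sea of $\uparrow$ atoms. It gives $s=2(p^2+P^2)$, and hence

$$
\frac{2\lambda\Delta_s\,p_z}{s}=F\Delta_{\rm eq}.\tag{11}
$$

The left side is, to leading order, the triplet pair field induced by the dimers. It equals the target pair field at all momenta, including $p\sim p_0$, where the $p$-wave interaction is strongest. The shift $\Gamma$ cancels the displacement of the Fermi surface caused by $\Delta_s$.

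**Result A.** *The density is $N_\uparrow=N[1+O(\rho)]$, and for all $t\ge0$,*

$$
\left|\frac{|\Delta(t)|}{\Delta_{\rm eq}}-1\right|+\frac1\delta\sum_{|\xi|<\delta}|n(t)-\tilde n|\ \lesssim\ \eta_A\equiv\frac1{P^2}+\sqrt{P\delta}.\tag{12}
$$

The second term measures the mean error in the shell where $\tilde n$ is strongly anisotropic. The $O(\rho)$ extra atoms are fragments of the dimers. They are not counted in the density $N$ that defines $\Delta_{\rm eq}$.

To prove Eq. (12), for any complex $D$ let

$$
E_D=\sqrt{\xi^2+F^2|D|^2},\qquad \mathbf e_D=(F\,{\rm Re}D,\ F\,{\rm Im}D,\ \xi)/E_D .
$$

Completing the square in the conserved quantity $K_\uparrow=\sum\xi n-|\Delta|^2/(2g_p)$ gives

$$
K_\uparrow=\Omega(D)+W_t(D)-\frac{|\Delta(t)-D|^2}{2g_p},\tag{13}
$$

where

$$
\Omega(D)=\frac{|D|^2}{2g_p}+\frac12\sum(\xi-rE_D),\qquad W_t(D)=\frac14\sum rE_D\Big|\frac{\mathbf m(t)}r-\mathbf e_D\Big|^2 .
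$$

The function $\Omega$ does not depend on time, because $r$ is conserved. Taking $D=\Delta(t)$ at time $t$ and $D=\Delta_{\rm eq}$ at time 0, we obtain

$$
\Omega(\Delta(t))-\Omega(\Delta_{\rm eq})+W_t(\Delta(t))\le W_0(\Delta_{\rm eq}).\tag{14}
$$

With $\zeta=|D|^2/\Delta_{\rm eq}^2-1$, the gap equation (5) gives the identity

$$
\Omega(D)-\Omega(\Delta_{\rm eq})=\frac\zeta4\sum\frac{(1-r)G^2}{E}+\frac{\zeta^2}4\sum\frac{rG^4}{E(E+E_D)^2}.\tag{15}
$$

In Appendix A, we solve the initial state in closed form. We obtain the stated $N_\uparrow$, together with

$$
1-r\lesssim\frac\rho{P^3},\qquad\sum\frac{(1-r)G^2}E\lesssim\eta_A\delta^2,\qquad W_0(\Delta_{\rm eq})\lesssim\eta_A^2\delta^2 .\tag{16}
$$

For $|\zeta|\le1$, the last sum in Eq. (15) is $\gtrsim\delta^2$, as the region $|\xi|<\delta$, $|p_z|>1/2$ alone shows. Hence Eq. (15) exceeds $W_0(\Delta_{\rm eq})$ at $\zeta=\pm C\eta_A$ for a suitable $C$. It is convex in $\zeta$ and vanishes at $\zeta=0$, so it also exceeds $W_0(\Delta_{\rm eq})$ beyond these points. Equation (14) therefore forces $|\zeta|\lesssim\eta_A$ for $D=\Delta(t)$, and then $W_t(\Delta(t))\lesssim\eta_A^2\delta^2$.

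For the momentum distribution, we use

$$
2|n-\tilde n|\le(1-r)+\big|\mathbf m/r-\mathbf e_{\Delta(t)}\big|+C|\zeta| .
$$

The shell $|\xi|<\delta$ has measure $O(\delta)$, and on it $\sum1/E\lesssim\int dp_z\ln(2+1/|p_z|)\lesssim1$. By the Cauchy-Schwarz inequality, the middle term sums to $O(\sqrt{W_t})=O(\eta_A\delta)$. This proves Eq. (12).

### B. Crossover and strong-coupling regimes: one resonant pulse

At larger coupling, a substantial fraction of the atoms must end up in $p$-wave molecules. We obtain them by coherent conversion of the $s$-wave dimers. Define

$$
L=\ln P,\qquad\epsilon=\frac LP,\qquad\eta_B=\frac{\sqrt L}{P\delta},
$$

and suppose that $\eta_B$ is below a small fixed constant. By Eq. (7), $\eta_B^2\asymp\epsilon/f$ and $f\ge1/P$.

Choose $\kappa$ with a fixed ratio $\kappa/P\in(0,1]$, on which constants may now depend, and suppose $\mu\ge-\kappa^2$. We set

$$
a=\xi,\qquad s=2(p^2+\kappa^2),\qquad\psi=\frac1s,\qquad\frac1{g_s}=\sum\psi .\tag{17}
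$$

Thus $\psi$ is the dimer wavefunction, and $1/\kappa$ is the $s$-wave scattering length when $p_c\to\infty$. The Zeeman splitting makes a dimer degenerate with two $\uparrow$ atoms at the chemical potential $\mu$. Note that $b\ge s/2\ge\xi$.

For $t<0$, we take $g_p=\lambda=0$. The gas is in the $s$-wave BCS-Leggett ground state, which has $x=z=\gamma=0$, with

$$
N_\downarrow=fN/2,\qquad N_\uparrow=N-fN/2.\tag{18}
$$

At $t=0$, we turn on $g_p$. For $0<t<\tau$, we keep $g_s$ on and apply

$$
\lambda=\frac1J\sqrt{\frac{ZZ_s}2},\qquad\tau=\frac\pi2,\qquad Z_s=\sum\psi^2\asymp\frac1P,\qquad J=\sum p_z\phi\psi\asymp1 .\tag{19}
$$

This spin-orbit coupling is weak, $\lambda\asymp1/P$. At $t=\tau$, we turn it off. The $s$-wave interaction may then be either kept or turned off.

**Result B.** *For all $t\ge\tau$,*

$$
\left|\frac{|\Delta(t)|}{\Delta_{\rm eq}}-1\right|+\frac1f\sum|n(t)-\tilde n|\ \lesssim\ \eta_B,\qquad\sum w\le N_\downarrow\lesssim f\epsilon^2 .\tag{20}
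$$

In particular, the error is $O(\sqrt{\ln P/P})$ whenever $\mu/\varepsilon_{\rm F}$ stays below a fixed number smaller than 1.

The proof has three steps. We use the scales $\Delta_1=\sqrt{fN/Z}$ and $\Delta_0=\sqrt{fN/(2Z_s)}$, both of order $\sqrt{fP}$. Equation (7) gives $\Delta_1=\Delta_{\rm eq}[1+O(\eta_B)]$.

*Step 1: the energy controls the shape of the state.* Put $\tilde x=x-\Delta\phi$ and $\tilde y=y-\Delta_s\psi$. Define $X=X_1+X_2$ by

$$
\begin{aligned}
X_1&=\sum_{\rm in}|\xi|\,|n-n^0|+\sum_{\rm out}\xi\big(|\tilde x|^2+n^2\big),\\
X_2&=\sum s|\tilde y|^2+\sum b\big(n'^2+|\gamma|^2+|z|^2\big).
\end{aligned}\tag{21}
$$

With $K_0=\sum\xi n^0$, split $K-K_0=Y+Y'$, where

$$
Y=\sum\xi(n-n^0)-\sum_{\rm out}\xi w-\frac{|\Delta|^2}{2g_p}.
$$

Appendix C shows that, as long as $|\Delta|\le2\Delta_1$,

$$
X_1\le2Y+Cf\epsilon,\qquad X_2\le5Y'+\frac{CN_\downarrow}P,\qquad\Big|\sqrt{N_\downarrow}-\sqrt{Z_s}\,|\Delta_s|\Big|\lesssim\frac{\sqrt{X_2}}P .\tag{22}
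$$

It also shows that $K(0)-K_0\lesssim f/P$. Hence $X(0)\lesssim f\epsilon$ and, after a choice of phase, $\Delta_s(0)=\Delta_0[1+O(\epsilon)]$.

*Step 2: the pulse is a Rabi rotation.* Consider an initial part of $[0,\tau]$ on which $|\Delta|\le2\Delta_1$ and $|\Delta_s|\le2\Delta_0$. Let $M$ be the maximum of $X/f$ there, and let $\mathcal E=\epsilon+\sqrt{\epsilon M}$. Introduce the amplitudes

$$
u=\frac{\sum\phi x}{Z\Delta_1},\qquad v=\frac{\sum\psi y}{Z_s\Delta_0}.
$$

Appendix D derives from Eq. (2) that

$$
\begin{aligned}
&i\dot u=-v+O(\mathcal E),&&\Delta/\Delta_1=u+O(\mathcal E),\\
&i\dot v=-u+O(\mathcal E),&&\Delta_s/\Delta_0=v+O(\mathcal E),
\end{aligned}\tag{23}
$$

and that

$$
K_{\rm so}=-fN\,{\rm Re}\,\frac{\Delta\Delta_s^*}{\Delta_1\Delta_0}+O(f\mathcal E).\tag{24}
$$

Integrating Eq. (23) from $u(0)=0$ and $v(0)=1+O(\mathcal E)$ gives

$$
\Delta/\Delta_1=i\sin t+O(\mathcal E),\qquad\Delta_s/\Delta_0=\cos t+O(\mathcal E).\tag{25}
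$$

The two order parameters differ in phase by $\pi/2$, so the leading term of Eq. (24) cancels and $K_{\rm so}=O(f\mathcal E)$. Since $K_{\rm so}(0)=0$, energy conservation gives $K-K_0\lesssim f\mathcal E$.

The last bound in Eq. (22) gives $N_\downarrow\lesssim f+X/P^2$. The first two then yield $M\lesssim\epsilon+\sqrt{\epsilon M}$. Thus $M\lesssim\epsilon$ and $\mathcal E\lesssim\epsilon$. By Eq. (25), the assumed bounds on $|\Delta|$ and $|\Delta_s|$ are never reached, so the estimates extend by continuity to $t=\tau$. At that time,

$$
|\Delta|=\Delta_1[1+O(\epsilon)],\qquad N_\downarrow\lesssim f\epsilon^2,\qquad K-K_0\lesssim f\epsilon .\tag{26}
$$

*Step 3: the state stays near equilibrium.* Since $X_2\ge0$, Eq. (22) gives $Y\le K-K_0+CN_\downarrow/P$. If $g_s$ is kept on, the right side is conserved after the pulse. If $g_s$ is turned off, $Y$ itself is conserved, because $w$ is. In both cases, $X_1\lesssim f\epsilon$ for as long as $|\Delta|\le2\Delta_1$.

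Splitting the inner sum at $|\xi|=\sqrt{X_1}$ gives $\sum_{\rm in}|n-n^0|\lesssim\sqrt{X_1}$. In the outer region, we have $n=|\Delta\phi+\tilde x|^2+n^2+w$, and $\sum w\le N_\downarrow$ by Eq. (3). Therefore

$$
\sum\big|n-n^0-|\Delta|^2\phi^2\big|\lesssim\sqrt{X_1}+\sqrt{fX_1}+X_1+N_\downarrow\lesssim f\eta_B .\tag{27}
$$

Number conservation, $\sum n=N-N_\downarrow$, now gives $Z|\Delta|^2=fN[1+O(\eta_B)]$. Thus $|\Delta|$ never reaches $2\Delta_1$, and these estimates hold for all $t\ge\tau$. Comparing Eq. (27) with Eq. (7) proves Eq. (20).

### C. Range of couplings covered

Fix a small tolerance $\eta$ and let $P$ be large. One of the two protocols has an error below $\eta$, unless

$$
P^{-3/2}<\delta<\frac{C\sqrt L}{\eta P}.\tag{28}
$$

In our units, the scattering volume $v_p$ of Ref. [2] obeys

$$
-\frac1{v_p}=24\pi P^2\Big[\frac1{g_p}-\sum\frac{F^2}{2p^2}\Big].
$$

For $0\le\mu<2$ and $\delta\ge P^{-3/2}$, we use Eq. (C1) and expand $1/\xi=1/p^2+\mu/p^4+O(p^{-6})$ in the outer region. This gives

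$$
-\frac1{k_{\rm F}^3v_p}=\Lambda\mu+O(L),\qquad\Lambda=12\pi P^2\sum_{\rm out}\frac{F^2}{p^4}\asymp P,\tag{29}
$$

with $\Lambda\simeq P/2$ when $p_c\to\infty$.

In the window (28), Eq. (7) gives $|\mu-1|\lesssim L/(\eta^2P)$. The excluded values of $(k_{\rm F}^3v_p)^{-1}$ therefore lie within $O(\eta^{-2}\ln P)$ of $-\Lambda$. The crossover from $\mu=\varepsilon_{\rm F}$ to $\mu=0$ has a width of order $P$, so the excluded fraction tends to zero.

## IV. Summary

We have shown that the model of Ref. [2], supplemented by a Zeeman field, can prepare the equilibrium $p_z$-wave superfluid with an error that vanishes as $k_{\rm F}/p_0\to0$. At weak coupling, where the original protocol loses the order parameter, a sudden switch from the state (9) keeps $|\Delta(t)|/\Delta_{\rm eq}$ close to one at all times. That state also supplies the anisotropic momentum distribution asked for in Ref. [2]. In the crossover and strong-coupling regimes, one weak pulse of length $\pi/(2\varepsilon_{\rm F})$ achieves the same. This is far shorter than the lifetime, of order $10^3/\varepsilon_{\rm F}$, estimated in Ref. [2].

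The results have the following limits.

- The window (28) is not covered.
- We have not evaluated the constants, so we make no numerical prediction at a given $P$, such as the value $P=10$ used in Ref. [2].
- Like Ref. [2], we use a uniform mean-field theory with only the $p_z$ component of the $p$-wave interaction. Collisions, losses, and instabilities toward $p_x$ or $p_y$ pairing are not included.

Experimentally, both protocols need a Zeeman splitting close to the dimer binding energy. The sudden protocol also needs dimers of size $1/p_0$, which is demanding. The pulse allows larger dimers and tolerates an $s$-wave interaction that stays on. This may suit $^{40}$K, where the two interactions coexist near 198 G [14].

## Appendix A: Initial state for the sudden switch

Take $g_p=0$ and $\Delta_s>0$. In the basis $\Psi=(c_{\mathbf p\uparrow},c_{\mathbf p\downarrow},c^\dagger_{-\mathbf p\uparrow},-c^\dagger_{-\mathbf p\downarrow})^T$, the Bogoliubov-de Gennes matrix has the chiral form [15]

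$$
\mathcal H=\tau_z\,{\rm Re}\,q+\tau_x\,{\rm Im}\,q,\qquad q=\begin{pmatrix}a&q_{12}\\q_{12}&b\end{pmatrix},\qquad q_{12}=\lambda p_z-i\Delta_s,
$$

where $\tau_j$ are Pauli matrices in particle-hole space.

The ground state has $\langle\Psi\Psi^\dagger\rangle=(1+{\rm sgn}\,\mathcal H)/2$. The matrix ${\rm sgn}\,\mathcal H$ is obtained by replacing $q$ with its unitary polar factor $U$. Write $\det q=Qe^{i\chi}$, and let $S$ be the sum of the singular values of $q$. For a $2\times2$ matrix, $SU=q+e^{i\chi}({\rm adj}\,q)^\dagger$. Hence

$$
1-2n+2ix=U_{11}=\frac{a+be^{i\chi}}S,\qquad U_{12}=\frac{q_{12}-e^{i\chi}q_{12}^*}S,\tag{A1}
$$

with $S^2=a^2+b^2+2|q_{12}|^2+2Q$ and $S\ge{\rm tr}\,q=s$.

Now insert Eq. (9), and put $b_0=b-\Gamma=s-\xi$. Equation (10) gives $ab+\Delta_s^2=\xi b_0$ and $\Gamma\lesssim\rho/P$. With Eq. (11),

$$
\frac{\det q}{b_0}=\xi+iG+\frac{-\lambda^2p_z^2+i\xi G}{b_0}.\tag{A2}
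$$

Let $\theta=\arg(\xi+iG)$ and $\theta_0=\arg U_{11}$, with differences of angles taken modulo $2\pi$. Then

$$
W_0(\Delta_{\rm eq})\le\frac14\sum E\,(\theta_0-\theta)^2 .
$$

*Inner region.* Here $|G|\asymp\delta|p_z|$ and $\lambda^2p_z^2/b_0\lesssim\rho|G|$. The last term of Eq. (A2) is thus small compared with $E$. Its component perpendicular to $\xi+iG$ gives

$$
|\chi-\theta|\lesssim\rho\,G^2/E^2+|G|/P^2 .
$$

Also, $\theta_0-\chi=\arg(b+ae^{-i\chi})=O(|a\sin\chi|/P^2)$, where $|\sin\chi|\lesssim|G|/E$ and $|a|\le|\xi|+\Gamma$. Therefore

$$
|\theta_0-\theta|\lesssim\rho\frac{G^2}{E^2}+\frac{|G|}{P^2}+\frac{\rho|G|}{P^3E}.\tag{A3}
$$

With $\ell=\ln(1/\delta)$, we have $\sum_{\rm in}G^4/E^3\lesssim\delta^2$ and $\sum_{\rm in}G^2/E\lesssim\delta^2\ell$. The inner contribution to $W_0$ is then

$$
\lesssim\delta^2\big(\rho^2+P^{-4}+\rho^2\ell P^{-6}\big)\lesssim\eta_A^2\delta^2,
$$

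because $\rho^2\ell=P\delta\ell\lesssim P$.

*Outer region.* Here $|\chi|\lesssim|G|/\xi\lesssim\delta/p$, and

$$
\tan\chi=\frac{sG}{\xi b_0}[1+O(\rho\delta)],\qquad\tan\theta_0=\frac bs\,\tan\chi\,[1+O(\chi^2)] .
$$

Since $b/b_0=1+O(\rho/P^3)$ and $\delta\le\min(\rho,P^{-3/2})$, we get $|\theta_0-\theta|\lesssim\rho P^{-3/2}|G|/\xi$. Because $\sum_{\rm out}G^2/\xi\lesssim P^3\delta^2$, the outer contribution to $W_0$ is $O(\rho^2\delta^2)$.

*Pseudospin length.* Unitarity of $U$ gives $1-r^2=|U_{12}|^2$. The numerator of $U_{12}$ is $O(\Delta_s)$ everywhere. In the inner region this follows from $|q_{12}|\lesssim\Delta_s$. In the outer region, the numerator is at most $2\Delta_s+|\chi||q_{12}|$. Thus

$$
1-r\lesssim\Delta_s^2/s^2\lesssim\rho/P^3,\qquad\sum(1-r)\lesssim\rho .
$$

It follows that $\sum(1-r)G^2/E\lesssim\rho\delta^2(1+\ell/P^3)\lesssim\eta_A\delta^2$, where we used $\rho\ell\lesssim\sqrt P$. This completes Eq. (16).

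*Density.* We have $2|n-\tilde n|\le(1-r)+|\cos\theta_0-\cos\theta|$. The last term is $O(\rho)$ in the inner region and $O(G^2/\xi^2)$ in the outer one. Summing gives $N_\uparrow-N=O(\rho+P\delta^2)=O(\rho)$.

## Appendix B: Stability of the initial state

Keep $\lambda$, $\mu_\uparrow$, and $\mu_\downarrow$ as in Eq. (9), and let $R=\Delta_s^2$ vary. Put $\nu=\lambda^2p_z^2$ and $A=ab+R+\nu$, so that $Q^2=A^2-4ab\nu$. Up to a constant, the grand potential is $\Omega_s=R/g_s-\frac12\sum S$. Its derivatives are

$$
\frac{d\Omega_s}{dR}=\frac1{g_s}-\sum\frac{1+A/Q}{2S},\qquad2\frac{d^2\Omega_s}{dR^2}=\sum\frac{(1+A/Q)^2}{S^3}+\sum\frac{4ab\nu}{Q^3S}.\tag{B1}
$$

Since $1+A/Q\ge0$, the gap equation $d\Omega_s/dR=0$ defines a positive $g_s$. It remains to show that $\Omega_s$ is strictly convex in $R$.

The shell $P<p<2P$ contributes $\gtrsim P^3/(P^2+\sqrt R)^3$ to the second derivative. Negative contributions come only from $a<0$. In that region we use $p_z$ and $\omega=-ab$ as variables, for which $|d\omega/d(p^2)|=s$ and $Q^2=(\omega-R+\nu)^2+4R\nu$. Writing $\omega=(\omega-R+\nu)+(R-\nu)$, we find

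$$
\int_0^\infty\frac{4\omega\nu}{Q^3}\,d\omega\le\frac{4\nu}{R+\nu}+2\le6 .
$$

Since $S\ge s\ge2P^2$, the negative part is $O(P^{-4})$. For $R\le P^4$, it is dominated by the positive part, which is $\gtrsim P^{-3}$. For $R>P^4$, we have $Q\ge R/2$ where $a<0$. The negative part is then $O(P/R^3)$, while the positive part is $\gtrsim P^3/R^{3/2}$. The stationary point is therefore the unique global minimum.

## Appendix C: Energy inequalities

Let $d=1/g_p-\sum F\phi$. By the gap equation (5),

$$
d=\sum_{\rm in}\frac{F^2}{2E}-\sum_{\rm out}\frac{F^2}2\Big(\frac1\xi-\frac1E\Big),\qquad|d|\lesssim\frac{\ln(2+1/\delta)}{P^2}+\frac{\Delta_{\rm eq}^2}{P^3}\lesssim\frac L{P^2},\tag{C1}
$$

for $\delta\ge P^{-3/2}$. Inserting Eq. (3) and completing the squares gives the identities

$$
Y=X_1+\frac d2|\Delta|^2-{\rm Re}\,\Delta^*\sum_{\rm in}Fx,\qquad Y'=X_2-\sum_{\rm in}\xi|y|^2+\sum_{\rm out}\xi|\gamma|^2 .\tag{C2}
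$$

*First bound in Eq. (22).* We have $|x|^2\le n(1-n)\le|n-n^0|$. Splitting the sum at $|\xi|=1/P$ and using the Cauchy-Schwarz inequality, we get

$$
\Big|\sum_{\rm in}Fx\Big|\lesssim\frac1P\Big(\frac1P+\sqrt{LX_1}\Big).\tag{C3}
$$

For $|\Delta|\le2\Delta_1$, the last two terms of $Y$ are thus at most $X_1/2+Cf\epsilon$ in magnitude.

*Third bound.* Equation (3) gives $0\le N_\downarrow-\|y\|^2\lesssim X_2/P^2$. We also have $\|y-\Delta_s\psi\|^2\lesssim X_2/P^2$. The triangle inequality gives the bound.

*Second bound.* Using $\xi\le s/2$ and $|y|^2\le\frac32|\tilde y|^2+3|\Delta_s|^2\psi^2$ in Eq. (C2), we find

$$
Y'\ge\frac{X_2}4-\frac{C|\Delta_s|^2}{P^2}.
$$

The third bound gives $|\Delta_s|^2/P^2\lesssim N_\downarrow/P+X_2/P^3$, and the second bound follows.

*Initial energy.* Consider the trial state with $n=1$ and $n'=y=0$ where $\xi<0$, and

$$
n=n'=(\Delta'\psi)^2,\qquad y=\sqrt{n(1-n)}
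$$

elsewhere. Equation (18) fixes $\Delta'^2\asymp fP$. Since $y\ge\Delta'\psi-(\Delta'\psi)^3$ outside the Fermi sea, we have $\sum y\ge\Delta'(1/g_s-C/P^2)$. Hence

$$
K-K_0\le\frac{\Delta'^2}{g_s}-g_s\Big(\sum y\Big)^2\lesssim\frac{\Delta'^2}{P^2}\lesssim\frac fP .
$$

The ground state with the same populations has no higher energy.

## Appendix D: Reduction to two amplitudes

Multiplying Eq. (2) by $\phi$ and $\psi$ and summing, we obtain the exact equations

$$
\begin{aligned}
i\partial_t\sum\phi x&=-2\lambda\sum p_z\phi y+d\,\Delta-\sum_{\rm in}Fx+2\Delta\sum\phi Fn-2\Delta_s\sum\phi\gamma,\\
i\partial_t\sum\psi y&=-\lambda\sum p_z\psi(x-z)+\Delta_s\sum\psi(n+n')-\Delta\sum\psi F\gamma^* .
\end{aligned}\tag{D1}
$$

Put $\alpha=\sqrt{f/P}\ge1/P$. Then $Z\Delta_1\asymp Z_s\Delta_0\asymp\alpha$. Under the assumptions of Step 2, $|\Delta|,|\Delta_s|\lesssim P\alpha$ and $\sqrt X\le\alpha\sqrt{PM}$. By Eq. (21), each of

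$$
\|p\tilde x\|_{\rm out},\quad\|p\tilde y\|,\quad\|pz\|,\quad\|p\gamma\|,\quad P\|\tilde y\|,\quad P\|\gamma\|
$$

is $O(\sqrt X)$. The terms of Eq. (D1) are bounded as follows.

1. By Eqs. (C1) and (C3), $d\,\Delta=O(\alpha\epsilon)$ and $\sum_{\rm in}Fx=O(\alpha\mathcal E)$.
2. The three terms containing $\phi Fn$, $\psi(n+n')$, and $\psi F\gamma^*$ are $O(\alpha/P)$. This follows from $|\phi F|,\psi\lesssim P^{-2}$, from $|F|\le1/2$ and $2|\gamma|\le n+n'$, and from $\sum(n+n')=N$.
3. By the Cauchy-Schwarz inequality, $|\Delta_s\sum\phi\gamma|\lesssim\alpha\sqrt{X/P}\le\alpha\sqrt{M/P}$.
4. In the terms with $\lambda$, replace $y$ by $\Delta_s\psi$, $x$ by $\Delta\phi$, and $z$ by zero. The error is $O(\lambda\sqrt{X/P}+\lambda/P^2)=O(\alpha\mathcal E)$, where $\lambda/P^2$ comes from $x$ in the inner region.

The right sides of Eq. (D1) are thus $-2\lambda J\Delta_s+O(\alpha\mathcal E)$ and $-\lambda J\Delta+O(\alpha\mathcal E)$.

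Since $\sum_{\rm out}\phi^2/\xi\lesssim P^{-2}$, we also have

$$
\Big|\sum\phi x-Z\Delta\Big|+\Big|\sum\psi y-Z_s\Delta_s\Big|\lesssim\frac{\sqrt X}P\lesssim\alpha\mathcal E .
$$

The value of $\lambda$ in Eq. (19) satisfies $2\lambda J\Delta_0=Z\Delta_1$ and $\lambda J\Delta_1=Z_s\Delta_0$. This proves Eq. (23).

For Eq. (24), insert the last identity of Eq. (3) into $K_{\rm so}$:

$$
K_{\rm so}=2\lambda\,{\rm Re}\sum p_z\big[\gamma(n+n')-xy^*+yz^*\big].
$$

The norms $\|n+n'\|$, $\|y\|$, and $\|\Delta\phi\|$ are $O(1)$. In addition, $\|y\|_{\rm in}\lesssim|\Delta_s|/P^2+\sqrt X/P$. The Cauchy-Schwarz inequality then gives

$$
K_{\rm so}=-2\lambda J\,{\rm Re}(\Delta\Delta_s^*)+O\big(\sqrt X/P+\alpha/P^2\big).
$$

Because $f\ge1/P$, the error is $O(f\mathcal E)$. Finally, $2\lambda J\Delta_1\Delta_0=fN$, which gives Eq. (24).
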